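\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}\LARGE\bf
Canonicity of B\"acklund transformations\\
for an arbitrary nondegenerate $r$-matrix
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip8mm

\noindent{\bf Abstract.}
Sklyanin proved that a B\"acklund transformation $ML=L'M$ is canonical if it
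is a nondegenerate reduction of a canonical transformation of an extended phase
space. We remove both the extended transformation and the nondegeneracy
condition. The result holds for every simple Lie algebra and every nondegenerate
rational, trigonometric or elliptic $r$-matrix, and the singularities of $M$ and
$L$ may be of any type and may coincide. One condition on $L$ at infinity
remains. It is void in the elliptic case, it holds for the Heisenberg, Toda and
DST chains, and an example shows that it cannot be dropped. When the
singularities of $M$ depend on the dynamical variables, we compute the change of
the symplectic form exactly, which gives a necessary and sufficient condition
for canonicity. The proof rests on the additivity of the symplectic form under
multiplication of Lax matrices.

\section{Introduction}

In \cite{S1,S2} Sklyanin studied when a similarity transformation of a Lax
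matrix is canonical. The setting is a Hamiltonian system with canonical
variables $(X,x)$ and a Lax matrix $L^{(x)}(u)$ obeying
\begin{equation}\label{LL}
 \{L_1(u),L_2(v)\}=[r_{12}(u,v),L_1(u)L_2(v)].
\end{equation}
A B\"acklund transformation (BT) $(X,x)\mapsto(Y,y)$ is sought in the form
\begin{equation}\label{BT}
 M(u)L^{(x)}(u)=L^{(y)}(u)M(u).
\end{equation}
The prescription of \cite{S2} is to take for $M$ a second realization $M^{(s)}$
of \eqref{LL}, in auxiliary variables $(S,s)$. Canonicity is proved there under
two provisos. First, the equation
\begin{equation}\label{RR}
 M^{(s)}(u)L^{(x)}(u)=L^{(y)}(u)M^{(t)}(u)
\end{equation}
must define a canonical transformation $\mathcal R$ with a generating function.
Second, the constraint $(S,s)=(T,t)$ must be nondegenerate. Both have to be
verified model by model.

Later work has treated many classes of models. Sklyanin's argument was applied
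to the trigonometric and elliptic $sl_2$ Gaudin magnets \cite{RZ,Z1}, and a BT
for the Toda lattice with boundaries was found in \cite{KS2}. Kuznetsov and
Vanhaecke \cite{KV} realized BTs as translations on Jacobians. They showed for
the Mumford system that the map is Poisson if its parameter depends only on the
Casimirs. For Hitchin systems, whose brackets are linear, BTs are symplectic
Hecke correspondences \cite{LOZ}. Reshetikhin and Veselov \cite{RV} showed that
refactorization in a Poisson--Lie group is a Poisson correspondence, and
symplectic maps of this kind for matrix pencils are constructed in \cite{KP}.
The symplectic leaves for general groups are described in \cite{HM,EP}. We know
of no earlier theorem on the canonicity of an arbitrary solution of \eqref{BT}
for a general $r$-matrix.

The present paper gives such a theorem. In section 2 we attach a 2-form $\Omega$
to a family of Lax matrices and prove that it is additive under multiplication,
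even if the factors have common singular points (Theorem 1). In section 3 we
obtain the main result (Theorem 2): for a solution of \eqref{BT},
\[
 dY\wedge dy-dX\wedge dx=\mathrm{const}\cdot\sum_j d\log\chi_j\wedge d\la_j ,
\]
where $\la_j$ are the singular points of $M$ and $\chi_j$ is a monomial in the
eigenvalues of $L(\la_j)$. The only hypotheses concern the behaviour of the
matrices at infinity. In section 4 we show that solutions exist for every
$r$-matrix. Section 5 extends the results to chains. Section 6 treats the DST
model and shows that the hypothesis on $L$ cannot be omitted.

\section{The symplectic form of a product}

Let $\Sigma^\circ$ be $\C$, $\C/2\pi i\Z$ or an elliptic curve, with additive
coordinate $u$. Let $\Sigma$ be its compactification, so that
$\Sigma_\infty=\Sigma\setminus\Sigma^\circ$ has one, two or no points. Let
$G\subset GL_n(\C)$ be an algebraic group, possibly disconnected, with
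semisimple Lie algebra $\g$. Fix $\kappa\ne0$ and put $(a,b)=\kappa\tr ab$. Let
$\Gamma\subset\Sigma^\circ$ be a finite subgroup acting on $G$ by automorphisms
$\sigma_\gamma$ that preserve this form on $\g$.

An {\em $r$-matrix} is a meromorphic $\g\otimes\g$-valued solution $r(u,v)$ of
the classical Yang--Baxter equation on $\Sigma\times\Sigma$ with the following
properties. Regard it as an operator on $\g$ by contracting the second factor.
Then its poles in $\Sigma^\circ\times\Sigma^\circ$ lie on $u-v\in\Gamma$, and
\begin{gather*}
 r_{12}(u,v)=-r_{21}(v,u),\qquad r(u+\gamma,v)=\sigma_\gamma r(u,v),\\
 r(u,v)=\frac{\rm id}{u-v}+O(1)\quad\text{as }u\to v .
\end{gather*}
By the theorem of Belavin and Drinfeld \cite{BD}, every nondegenerate solution
$r(u-v)$ for a simple Lie algebra is of this form up to equivalence. The
simplest one is Yang's $r$-matrix ${\rm id}/(u-v)$.

A $GL_l$-valued Lax matrix will be replaced by its image in $G=PGL_l$, taken in
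the adjoint representation. Nothing is lost, since $\det L(u)$ is a Casimir. The
choice $\kappa=1/(2l)$ gives the usual trace form on $sl_l$.

A {\em place} $p$ is either a point of $\Sigma^\circ$ or the symbol $\infty$,
which stands for all points of $\Sigma_\infty$ together. For matrix Laurent
series at $p$ put
\[
 \pr{a,b}_p=|\Gamma|^{-1}\Res_p\,(a,b)\,du ,
\]
summing the residues over $\Sigma_\infty$ if $p=\infty$. Let
$D=\bigoplus_{q\in\Sigma_\infty}\g((z_q))$, where $z_q$ are local coordinates.
Let $\kk\subset D$ be the $z$-adic closure of the span of the germs of
$r(\cdot,v)a$, with $v\in\Sigma^\circ$ and $a\in\g$. For Yang's $r$-matrix
$\kk=u^{-1}\g[[u^{-1}]]$. In the elliptic case $D=0$.

\st{Lemma 1} {\it The space $\kk$ is an isotropic Lie subalgebra of $D$. Its
elements have poles of bounded order, it is closed under coefficientwise limits,
and its $q$-components span $\g((z_q))$ over $\C((z_q))$.}

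\st{Proof} The orders are bounded because $r$ is meromorphic. So $\kk$ is
finite-dimensional modulo any power of $z$, and hence closed under limits. The
function $\det r(\cdot,v)$ has a pole at $v$, so it is not identically zero.
This gives the spanning property.

Let $v-w\notin\Gamma$. The sum of $\pr{r(\cdot,v)a,r(\cdot,w)b}_p$ over the
finite places is $(a,r(v,w)b)+(r(w,v)a,b)=0$. By the residue theorem the term at
$\infty$ vanishes too. The Yang--Baxter equation, contracted with $a$ and $b$ in
the second and third factors, gives
$[r(u,v)a,r(u,w)b]=r(u,v)a'+r(u,w)b'$ with $a',b'$ independent of $u$. The case
$v-w\in\Gamma$ follows by continuity. \eop

A {\em family} over a connected complex manifold $Z$ is a meromorphic matrix
function $L$ on $\Sigma\times Z$ that is holomorphic and $G$-valued outside
$E\times Z$, for some finite $\Gamma$-invariant set $E\supset\Sigma_\infty$. We
write $d$ for the differential on $Z$ at fixed $u$, and $\theta_L=dL\,L^{-1}$.
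We call $L$
\begin{itemize}
\item {\em admissible} if the germ of $\theta_L$ at $\infty$ takes values in
$\kk+\Ad_L\kk$;
\item {\em regular} if $\Ad_L\kk=\kk$;
\item a {\em leaf} if $Z=\X$ is symplectic, \eqref{LL} holds, and the
differentials of the entries of $L(v)$, $v\notin E$, span every cotangent space
of $\X$.
\end{itemize}
In the elliptic case every family is admissible and regular. For Yang's
$r$-matrix both properties hold if $L(\infty)$ is a constant element of $G$.

Put $\Lambda_p=gl_n[[u-p]]$ at a finite place, and $\Lambda_\infty=\kk$. These
spaces are isotropic. For matrix 1-forms write
\[
 \pr{a\wedge b}(\delta_1,\delta_2)
 =\pr{a(\delta_1),b(\delta_2)}-\pr{a(\delta_2),b(\delta_1)},
\]
so that $\pr{a\wedge b}=-\pr{b\wedge a}$. Suppose that
\begin{equation}\label{ab}
 \theta_L=\alpha-\Ad_L\beta,\qquad \alpha,\beta\ \text{with values in }\Lambda_p .
\end{equation}
Then define
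\begin{equation}\label{om}
 \omega_p(L)=\tfrac12\pr{\alpha\wedge\Ad_L\beta}_p,\qquad
 \Omega(L)=\sum_p\omega_p(L).
\end{equation}
Two choices of $(\alpha,\beta)$ differ by a pair $(a,b)$ with $a=\Ad_Lb$. By
isotropy they give the same $\omega_p$. In particular $\omega_p(L)=0$ if
$\theta_L$ takes values in $\Lambda_p$, so the sum is finite.

At a finite place \eqref{ab} is automatic. Let $F$ be the field of meromorphic
functions on a ball in $Z$, and put $z=u-p$. The Smith normal form over $F[[z]]$
reads
\begin{equation}\label{smith}
 L=k_1z^\nu k_2,\qquad k_1,k_2\in GL_n(F[[z]]),
\end{equation}
where $\nu$ is an integer diagonal matrix. One can take $\alpha=\theta_{k_1}$
and $\beta=-k_2^{-1}dk_2$. Thus $\Omega(L)$ is defined for every admissible
family at generic points, that is, locally outside countably many hypersurfaces.
Identities between forms are meant at such points. For holomorphic forms they
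then hold everywhere.

The next lemma identifies $\Omega$ with the symplectic form. For Yang's
$r$-matrix a residue formula of this kind is due to Elliott and Pestun
\cite[\S4.4]{EP}. See also \cite{HM}, and \cite{AM} for finite-dimensional
groups. Our convention is $\omega(\{\cdot,f\},\cdot)=df$, so that
$\omega=dX\wedge dx$ when $\{X,x\}=1$.

\st{Lemma 2} {\it Let $L$ be the pull-back of a leaf $(\X,\omega)$ by any
holomorphic map $Z\to\X$. Then $L$ is admissible and $\Omega(L)$ is the
pull-back of $\omega$.}

\st{Proof} It suffices to prove \eqref{ab} and $\Omega=\omega$ at every point of
$\X$. The covectors $(a,\theta_L(v))$, with $a\in\g$ and $v\notin E$, span the
cotangent space. Let $V$ be the vector with $\omega(V,\cdot)=(a,\theta_L(v))$.
By \eqref{LL},
\begin{equation}\label{ham}
 \theta_L(V)=\xi-\Ad_L\eta,\qquad \xi=r(\cdot,v)a,\quad
 \eta=r(\cdot,v)\Ad_{L(v)}^{-1}a .
\end{equation}
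This gives \eqref{ab} at all places in $E$.

The left side of \eqref{LL} has no pole at $u=v+\gamma$. Hence
$\Ad_{L(v+\gamma)}=\sigma_\gamma\Ad_{L(v)}\sigma_\gamma^{-1}$, and so
$\theta_L(v+\gamma)=\sigma_\gamma\theta_L(v)$. For any tangent vector $\delta$
the residue theorem gives
$\sum_{p\in E}\pr{\theta_L(V),\theta_L(\delta)}_p=0$. This says that the two
terms of the wedge product in \eqref{om} contribute equally to
$\Omega(V,\delta)$. Therefore
\begin{align*}
 \Omega(V,\delta)&=\sum_{p\in E}\pr{\xi,\Ad_L\beta(\delta)}_p
 =-\sum_{p\in E}\pr{\xi,\theta_L(\delta)}_p\\
 &=\sum_{p\in v+\Gamma}\pr{\xi,\theta_L(\delta)}_p
 =\bigl(a,\theta_L(\delta)|_{u=v}\bigr)=\omega(V,\delta).
\end{align*}
\eop

We now turn to products. Put
\[
 c_p(g,h)=\tfrac12\pr{g^{-1}dg\wedge dh\,h^{-1}}_p .
\]
This is the Polyakov--Wiegmann cocycle \cite{PW} of the residue pairing.
Expanding the logarithmic derivatives gives
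\begin{equation}\label{coc}
 c_p(g,h)+c_p(gh,k)=c_p(g,hk)+c_p(h,k).
\end{equation}
If $g$ and $h$ are meromorphic on $\Sigma$, then $\sum_pc_p(g,h)=0$.

\st{Lemma 3} {\it The identity
\begin{equation}\label{add}
 \omega_p(gh)=\omega_p(g)+\omega_p(h)-c_p(g,h)
\end{equation}
holds at a finite place for all $g,h\in GL_n(F((z)))$. At $p=\infty$ it holds if
$g$ and $h$ are admissible and one of them is regular, and then $gh$ is
admissible.}

\st{Proof} We drop the index $p$. Let $k$ satisfy $\Ad_k\Lambda=\Lambda$, with
$\theta_k$ taking values in $\Lambda$, so that $\omega(k)=0$. Let
$(\alpha,\beta)$ be a pair \eqref{ab} for $h$. Then
$(\theta_k+\Ad_k\alpha,\beta)$ is such a pair for $kh$, and
$(\alpha,\Ad_k^{-1}(\beta-\theta_k))$ is one for $hk$. By isotropy,
\begin{align*}
 \omega(kh)&=\omega(h)+\tfrac12\pr{k^{-1}dk\wedge\Ad_h\beta}=\omega(h)-c(k,h),\\
 \omega(hk)&=\omega(h)-\tfrac12\pr{\Ad_h^{-1}\alpha\wedge\theta_k}=\omega(h)-c(h,k).
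\end{align*}
This proves the assertion at $\infty$.

Let $p$ be finite. By \eqref{coc}, the set of those $g$ for which \eqref{add}
holds for all $h$ is closed under multiplication. We have just seen that it
contains $GL_n(F[[z]])$. It also contains the scalar matrix $z^{-1}$, which
changes neither $\theta_h$ nor $\Ad_h$. By \eqref{smith}, it remains to show
that it contains $e=\diag(z,1,\dots,1)$. Since $de=0$, this means
$\omega(eh)=\omega(h)$.

Write $h=k_1z^\nu k_2$ with $\nu_1\le\dots\le\nu_n$. Take the Bruhat
decomposition $k_1|_{z=0}=b_1wb$ in $GL_n(F)$, where $b_1,b$ are upper
triangular and $w$ is a permutation matrix. The matrix $z^{-\nu}bz^\nu$ lies in
$GL_n(F[[z]])$. Hence
\[
 h=j\,z^{\nu'}k,\qquad j=k_1b^{-1}w^{-1},\quad \nu'=w\nu w^{-1},\quad
 k\in GL_n(F[[z]]),
\]
and $j$ is upper triangular modulo $z$. Take $\alpha=\theta_j$ and
$\beta=-k^{-1}dk$. Since $\alpha$ is upper triangular modulo $z$, the form
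$\Ad_e\alpha$ has no pole. So $(\Ad_e\alpha,\beta)$ is a pair \eqref{ab} for
$eh$, and
$\omega(eh)=\frac12\pr{\Ad_e\alpha\wedge\Ad_{eh}\beta}=\omega(h)$. \eop

Checking a cocycle identity on generators by means of a Bruhat decomposition is
a standard device in the theory of central extensions \cite{Ma}. Summing
\eqref{add} over all places, we obtain the following.

\st{Theorem 1} {\it Let $L^{1},\dots,L^{k}$ be admissible families over $Z$, all
but at most one of them regular. Then their product is admissible and
\[
 \Omega(L^{1}\cdots L^{k})=\Omega(L^{1})+\dots+\Omega(L^{k}).
\]}

By Lemma 2, on any manifold of solutions of an equation between two such
products of leaves, the two sums of symplectic forms agree. In particular, if
$L$ or $M$ is regular, every map $\mathcal R$ satisfying \eqref{RR} is
canonical. Where multiplication is a local isomorphism onto a leaf, this follows
from the Poisson--Lie property, as in \cite{RV}. Theorem 1 also covers the loci
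where singularities of the factors merge or cancel.

\section{General scheme}

If $L$ and $L'$ are regular, Theorem 1 applied to $ML=L'M$ gives
$\Omega(L)=\Omega(L')$ at once. We now extend this in two directions. We admit
Lax matrices that are singular at infinity, as those of the Toda and DST chains
are. We also let the singularities of $M$ move.

Fix a point of $Z$ and let $\tau=\Ad_L$ act on $D$. At each $q\in\Sigma_\infty$
its eigenvalues are Puiseux series in $z_q$. Grouping the generalized
eigenspaces according to whether the eigenvalue has positive, zero or negative
order gives
\[
 D=D_+\oplus D_0\oplus D_- .
\]
This decomposition is defined over $\C((z_q))$, since the order is Galois
invariant. As $\tau$ is an isometry, $D_0$ is orthogonal to $D_\pm$. Put
$\kk_\bullet=\kk\cap D_\bullet$. We call $L$ {\em tidy} if, at every point of
$Z$,
\begin{equation}\label{tidy}
 \kk=\kk_+\oplus\kk_0\oplus\kk_-,\qquad \tau\kk_+\subset\kk_+,\quad
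 \tau\kk_0=\kk_0,\quad \tau^{-1}\kk_-\subset\kk_- .
\end{equation}
The notion and its name are borrowed from Willis's theory of totally
disconnected groups \cite{W}. A regular $L$ is tidy. Indeed, by Lemma 1 the
powers $\tau^k$, $k\in\Z$, then have poles of bounded order, so $D=D_0$. More
examples are given in section 5.

Next we define the monomials $\chi$. Let $L$ and $MLM^{-1}$ be holomorphic and
invertible at $u=\la$. Put
\[
 V^k=\{\,v(\la):\ v(u)\in\C^n\text{ holomorphic at }\la,\
 M(u)v(u)=O((u-\la)^k)\,\}.
\]
This is a decreasing filtration of $\C^n$ preserved by $L(\la)$. Set
\begin{equation}\label{chi}
 \chi=\prod_{k\in\Z}\det\bigl(L(\la)\,\big|\,V^k/V^{k+1}\bigr)^k .
\end{equation}

\st{Theorem 2} {\it Let $L,L'$ be tidy admissible families over $Z$. Let
$\la_j:Z\to\Sigma\setminus E$ be finitely many holomorphic functions with
disjoint graphs. Let $M$ be meromorphic on $\Sigma\times Z$, holomorphic and
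$G$-valued outside $E\times Z$ and these graphs, and admissible. If $ML=L'M$,
then
\begin{equation}\label{main}
 \Omega(L')-\Omega(L)=\frac{\kappa}{|\Gamma|}\sum_jd\log\chi_j\wedge d\la_j ,
\end{equation}
where $\chi_j$ is the monomial \eqref{chi} at $\la_j$.}

\st{Proof} By the residue theorem, the left side of \eqref{main} is the sum over
all places of
\[
 \Delta_p=\omega_p(L')-\omega_p(L)+c_p(M,L)-c_p(L',M).
\]

{\em Fixed finite places.} For $p\in E\cap\Sigma^\circ$, apply Lemma 3 to both
sides of $ML=L'M$. This gives $\Delta_p=0$.

{\em Moving places.} Let $p=\la$ be one of the $\la_j$, and put $z=u-\la$. Now
$dz=-d\la$, and $d$ still takes Taylor series to Taylor series. We have
$\omega_p(L)=\omega_p(L')=0$.

By \eqref{coc}, the pairs $(g,\varpi)$, with $g\in GL_n(F((z)))$ and $\varpi$ a
2-form, make up a central extension with product
$(g,\varpi)(h,\varpi')=(gh,\varpi+\varpi'+c_p(g,h))$. Write $[g]=(g,0)$. Then
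\[
 [M][L][M]^{-1}[L']^{-1}=(1,\Delta_p).
\]
Take the Smith form $M=k_1z^\nu k_2$. In the last formula $[M]$ may be replaced
by $[k_1][z^\nu][k_2]$, which differs from it by a central element. The map
$g\mapsto[g]$ is a homomorphism on $GL_n(F[[z]])$. Hence
\[
 \Delta_p=c_p(z^\nu,K)-c_p(K',z^\nu),
\]
where $K=k_2Lk_2^{-1}$ and $K'=k_1^{-1}L'k_1=z^\nu Kz^{-\nu}$.

Both $K$ and $K'$ are Taylor series. So their values $K_0,K_0'$ at $z=0$ are
block triangular with respect to the eigenspaces of $\nu$, in opposite senses,
and have the same diagonal blocks. These blocks represent $L(\la)$ on the spaces
$V^k/V^{k+1}$. Therefore
\[
 \tr(\nu\,dK_0K_0^{-1})=\tr(\nu\,K_0'^{-1}dK_0')=d\log\chi .
\]
Further, $z^{-\nu}dz^\nu=-\nu\,d\la/z$. The form $(dK)|_{z=0}$ differs from
$dK_0$ by a multiple of $d\la$, which drops out of the wedge product, and the
same is true of $K'$. Thus
\[
 c_p(z^\nu,K)=-c_p(K',z^\nu)=\frac{\kappa}{2|\Gamma|}\,d\log\chi\wedge d\la .
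\]
This gives the right side of \eqref{main}.

{\em The place $\infty$.} It remains to show that $\Delta_\infty=0$. Write
$\theta_L=\theta_++h+\theta_-$ according to the decomposition of $D$. By
\eqref{ab} and \eqref{tidy}, the forms $\theta_+$, $h$ and $\tau^{-1}\theta_-$
take values in $\kk_+$, $\kk_0$ and $\kk_-$. So the series
\[
 \vp=\sum_{k\ge0}\tau^k\theta_+-\sum_{k\ge1}\tau^{-k}\theta_-
\]
converges in $\kk_+\oplus\kk_-$, and
\[
 \theta_L=(1-\tau)\vp+h,\qquad
 \omega_\infty(L)=\tfrac12\pr{\vp\wedge\tau\vp}.
\]
Do the same for $L'$ and transport the result by $\Ad_M^{-1}$. The isotropic
space $\tilde\kk=\Ad_M^{-1}\kk$ satisfies \eqref{tidy} with the same $\tau$, and
\[
 \Ad_M^{-1}\theta_{L'}=(1-\tau)\psi+\tilde h,\qquad
 \omega_\infty(L')=\tfrac12\pr{\psi\wedge\tau\psi},
\]
with $\psi$ in $\tilde\kk_+\oplus\tilde\kk_-$ and $\tilde h$ in $\tilde\kk_0$.

Put $m=M^{-1}dM$ and let $m_0$ be its component in $D_0$. Differentiating
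$L'=MLM^{-1}$ gives $\Ad_M^{-1}\theta_{L'}=\theta_L+(1-\tau)m$. Since $1-\tau$
is invertible on $D_\pm$, this means
\begin{equation}\label{mm}
 m=\psi-\vp+m_0,\qquad \tilde h=h+(1-\tau)m_0 .
\end{equation}
We also have $2c_\infty(M,L)=\pr{m\wedge\theta_L}$ and
$-2c_\infty(L',M)=\pr{\tau m\wedge\Ad_M^{-1}\theta_{L'}}$. The contribution of
$D_+\oplus D_-$ to the sum of these two terms is
\[
 \pr{(\psi-\vp)\wedge(1-\tau)\vp}+\pr{\tau(\psi-\vp)\wedge(1-\tau)\psi}
 =\pr{\vp\wedge\tau\vp}-\pr{\psi\wedge\tau\psi}.
\]
It cancels $2\omega_\infty(L')-2\omega_\infty(L)$, and we are left with
\[
 2\Delta_\infty=\pr{m_0\wedge h}+\pr{\tau m_0\wedge\tilde h}.
\]
Since $M$ is admissible, $m$ takes values in $\tilde\kk+\kk$. So $m_0=a-b$ with
$a$ in $\tilde\kk_0$ and $b$ in $\kk_0$. Both spaces are isotropic and
$\tau$-invariant. Using \eqref{mm} we find
\begin{align*}
 \pr{m_0\wedge h}&=\pr{a\wedge h}=\pr{a\wedge(1-\tau)b},\\
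 \pr{\tau m_0\wedge\tilde h}&=-\pr{\tau b\wedge\tilde h}
 =-\pr{\tau b\wedge(1-\tau)a}=-\pr{a\wedge(1-\tau)b}.
\end{align*}
Hence $\Delta_\infty=0$. \eop

Together with Lemma 2 this gives the statement of \cite{S2} without its two
provisos. Here $x,y,s$ denote points of the phase spaces.

\st{Corollary} {\it Let $L$ be a tidy leaf.

{\rm (i)} Let $M^{(s)}$ be any leaf. If holomorphic functions $y(x)$, $s(x)$
satisfy $M^{(s)}L^{(x)}=L^{(y)}M^{(s)}$, then $x\mapsto y(x)$ is canonical.

{\rm (ii)} More generally, let $y(x)$ satisfy \eqref{BT} with any $M$ as in
Theorem 2. Then $x\mapsto y(x)$ is canonical if and only if
$\sum_jd\log\chi_j\wedge d\la_j=0$.}
\medskip

Theorem 2 also applies when the $\la_j$ are parameters independent of $x$.
Suppose that $M(u+\gamma)=\sigma_\gamma M(u)$. Then the points of a
$\Gamma$-orbit give equal terms $\Delta_p$. Keeping one $\la_j$ from each orbit,
\eqref{main} says that locally
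\begin{equation}\label{gen}
 X\,dx-Y\,dy+\kappa\sum_j\log\chi_j\,d\la_j=d\Phi .
\end{equation}
Where $x,y,\la_j$ are coordinates, $\Phi$ is a generating function and
$\partial\Phi/\partial\la_j=\kappa\log\chi_j$.

For instance, take $GL_l$-valued matrices, and let $M$ be holomorphic at $\la$
with a simple zero of $\det M$. Let $w$ be the eigenvalue of $L(\la)$ on
$\ker M(\la)$. In the adjoint representation $\chi=(w^l/\det L(\la))^2$, and
$\det L(\la)$ depends on $\la$ only. With $\kappa=1/(2l)$ the corresponding term
of \eqref{main} is $d\log w\wedge d\la$. After adding a function of $\la$ to
$\Phi$, we get $\det(e^{\partial\Phi/\partial\la}-L(\la))=0$. This is the
spectrality property of \cite{KS1}, which was conjectured for the construction
of \cite{S2} in \cite{S3}.

For \eqref{gen}, $M$ has to be admissible in the directions of the parameters as
well. For Yang's $r$-matrix this is true of $M^{(s)}(u-\la)$ for every leaf
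$M^{(s)}$. Indeed, $\kk$ is translation invariant, and the Cartan decomposition
$M=k_1u^\nu k_2$, with $k_i\in G[[u^{-1}]]$, shows that
$\partial_uM\,M^{-1}\in\kk+\Ad_M\kk$.

\section{Existence}

We now construct solutions of \eqref{BT} for every $r$-matrix. For $2\times2$
models the relation between BTs and Hamiltonian flows is known \cite{KV,Z2}. We
use it in the opposite direction and recover $M$ from the flow.

Let $L$ be a leaf, not necessarily tidy. Fix $x_0\in\X$ and $\la_0\notin E$, and
put $L_0=L^{(x_0)}(\la_0)$. Let $\zz\subset\g$ be the generalized eigenspace of
$\Ad_{L_0}$ with eigenvalue $1$. Choose $\nu\in\g$ with
\[
 e^{2\pi i\nu}=1,\qquad \Ad_{L_0}\nu=\nu,\qquad [\nu,\zz]=0 .
\]
If $L_0$ is a regular element of a maximal torus, any cocharacter of that torus
will do.

\st{Theorem 3} {\it For $(x,\la,\la')$ near $(x_0,\la_0,\la_0)$, equation
\eqref{BT} has a solution $(y,M)$ in which $M$ is meromorphic on $\Sigma$,
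$\Gamma$-equivariant, regular, and admissible in all the variables $x,\la,\la'$.
In $\Sigma^\circ$ the matrix $M$ is singular only at $\la+\Gamma$ and
$\la'+\Gamma$. Near $\la_0$,
\[
 M(u)=g(u)\Bigl(\frac{u-\la}{u-\la'}\Bigr)^{\nu}g'(u)
\]
with $g,g'$ holomorphic and $G$-valued. The maps $x\mapsto y$ are canonical and
commute with one another.}

\st{Proof} The map $(a,h)\mapsto g=e^aL_0e^he^{-a}$, with $a\in\zz^\perp$ and
$h\in\zz$, is a chart on $G$ near $L_0$. Put $f(g)=(\nu,h)$ and
$\Pi(g)=\Ad_{e^a}\nu$. The conditions on $\nu$ give
\[
 \Ad_g\Pi=\Pi,\qquad df=(\Pi,dg\,g^{-1}).
\]
So $f$ is invariant under infinitesimal conjugations, and its gradient $\Pi$ is
equivariant. Write $\Pi(u)=\Pi(L(u))$ for $u$ in a small disc $U$ around
$\la_0$. Integrating along the segment from $\la$ to $\la'$, define
\[
 H=\int_\la^{\la'}f(L(v))\,dv,\qquad A(u)=\int_\la^{\la'}r(u,v)\Pi(v)\,dv .
\]
By \eqref{ham}, the flow $x_t$ of $H$ satisfies $\dot L=[A,L]$. It exists up to
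$t=1$ if $\la'-\la$ is small, and we put $y=x_1$. All these flows preserve all
the functions $f(L(v))$, so they commute.

Let a subscript $t$ on $A$ and $\Pi$ mean evaluation at $x_t$. Solve
$\dot M_t=A_tM_t$ with $M_0=1$. Then $M=M_1$ satisfies \eqref{BT}. It is
$\Gamma$-equivariant, and holomorphic in $\Sigma^\circ$ outside the translates
of the segment. In $U$ we have
\[
 A(u)=\rho(u)\Pi(u)+A^\circ(u),\qquad \rho(u)=\log\frac{u-\la}{u-\la'},
\]
with $A^\circ$ holomorphic. Let $\dot g_t=A_t^\circ g_t$ with $g_0=1$. Since
$\dot L=[A^\circ,L]$, we have $\Pi_t=\Ad_{g_t}\Pi_0$. Differentiation then shows
that $M_t=g_t\exp(t\rho\,\Pi_0)$. At $t=1$ this is single-valued in $U$ and has
the stated form.

It remains to examine $\infty$. By Lemma 1, $A_t$ and $dA_t$ take values in the
Lie algebra $\kk$. Let $\xi=r(\cdot,v)a$. The Picard iterates for $\Ad_{M_t}\xi$
lie in $\kk$ and converge uniformly on small circles around $\Sigma_\infty$.
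Hence $\Ad_{M_t}\xi\in\kk$, and the same holds for $M_t^{-1}$. By Lemma 1,
$\Ad_{M_t}$ has poles of bounded order at $\Sigma_\infty$ and preserves $\kk$.
The morphism $G\to\Ad G$ is finite, so $M_t$ has poles of bounded order too.
Finally,
\[
 \theta_M=\int_0^1\Ad_{M_1M_t^{-1}}(dA_t)\,dt
\]
takes values in $\kk$. \eop

\section{Modification for the chain}

Let $\ell_1,\dots,\ell_N$ be leaves with independent variables, and let
$L=\ell_N\cdots\ell_1$ be the monodromy matrix. Equation \eqref{BT} becomes
\begin{equation}\label{gauge}
 M_i(u)\,\ell_i^{(x)}(u)=\ell_i^{(y)}(u)\,M_{i-1}(u),\qquad i=1,\dots,N .
\end{equation}

The periodic case $M_0=M_N$ is contained in the previous sections. Let
$\mathcal L$ be the block matrix with $\ell_i$ in position $(i,i-1)$, indices
being taken modulo $N$. Put $\mathcal M=\diag(M_1,\dots,M_N)$. Then $\mathcal L$
is a leaf for the group $G^N\rtimes\Z_N$ and the $r$-matrix $r^{\oplus N}$, and
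\eqref{gauge} reads $\mathcal M\mathcal L^{(x)}=\mathcal L^{(y)}\mathcal M$. Up
to sign, the monomials \eqref{chi} of the pair $(\mathcal L,\mathcal M)$ are
those of $(L,M_N)$. So Theorem 3 applies to every periodic chain, and Theorem 2
applies whenever $\mathcal L$ is tidy.

If all the $\ell_i$ are regular, so is $\mathcal L$. This covers the XXX, XXZ
and XYZ chains, and all elliptic chains of higher rank. Degenerate chains are
covered by the next statement, in which $G_1=\exp(u^{-1}\g[[u^{-1}]])$.

\st{Proposition 1} {\it Take Yang's $r$-matrix. Let $\mu_1,\dots,\mu_N$ be
dominant cocharacters of a maximal torus, and let $t_1,\dots,t_N\in G$ commute
with all of them. If $\ell_i\in G_1u^{\mu_i}t_iG_1$ for all $i$, then
$\mathcal L$ is tidy.}

\st{Proof} Put $z=1/u$. Decompose $\hat\g=\g^{\oplus N}$ as
$\hat\g_+\oplus\hat\g_0\oplus\hat\g_-$, where in each copy of $\g$ the weights
of $\sum_i\mu_i$ are respectively negative, zero and positive. Let $t$ be the
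cyclic block matrix built from the $u^{\mu_i}t_i$. Take any
$g_0\in\exp(z\hat\g_0[[z]])$ and put $\tau_0=\Ad_{g_0t}$.

By dominance, $\tau_0$ is an automorphism of $\hat\g_0[[z]]$. Also
$\tau_0^{\pm1}$ preserves $\hat\g_\pm[[z]]$, and its $N$-th power vanishes there
modulo $z$. So $g_0t$ is tidy, with $D_\bullet=\hat\g_\bullet((z))$. Conjugation
by $G_1^N$ preserves tidiness, so it suffices to conjugate $\mathcal L$ to this
form.

Suppose that $\mathcal L$ is conjugate to $e^ag_0t$ with $a\in z^k\hat\g[[z]]$.
This is true for $k=1$ by hypothesis. Put
\[
 b=-\sum_{j\ge0}\tau_0^ja_++\sum_{j\ge1}\tau_0^{-j}a_- .
\]
Then $b$ and $\tau_0b$ are $O(z^k)$, and $(1-\tau_0)b=-a_+-a_-$. Hence
\[
 e^b\,e^ag_0t\,e^{-b}=e^be^ae^{-\tau_0b}g_0t=e^{a'}(e^{a_0}g_0)\,t,
 \qquad a'=O(z^{k+1}).
\]
The process converges $z$-adically. \eop

Lax matrices with this behaviour at infinity are the classical counterparts of
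those attached to shifted Yangians \cite{FP,FPT}. In part (i) of the Corollary
the leaves $M_i$ need not satisfy any such condition.

Other boundary conditions follow from Theorem 1. Let the $\ell_i$ be regular and
let the $M_i$ be admissible families. Summing over $i$ in \eqref{gauge} gives
\[
 \sum_i\Omega(\ell_i^{(y)})-\sum_i\Omega(\ell_i^{(x)})=\Omega(M_N)-\Omega(M_0).
\]
The right side vanishes, and the transformation is canonical, in two further
cases.

{\em Shifted closure.} Let $r$ depend on $u-v$ only, and let
$M_N(u)=M_0(u+\eta)$. Translations preserve $du$ and $\kk$, so
$\Omega(M_N)=\Omega(M_0)$. These maps are the isomonodromy transformations of
the difference equation $\Psi(u+\eta)=L(u)\Psi(u)$, studied for the general
linear group in \cite{Bo,Kr,Dz}.

{\em Reflecting ends.} Let $r(-u,-v)=-r(u,v)$. Suppose that
$M_i(u)K_i(u)=K_i(u)M_i(-u)$ for $i=0,N$, where the $K_i$ are regular and do not
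depend on the dynamical variables. The map $u\mapsto-u$ preserves $\kk$ and
reverses the sign of $du$. Theorem 1 then gives $\Omega(M_i)=-\Omega(M_i)$ for
$i=0,N$.

\section{Classical DST model}

Following \cite{S2}, take $r_{12}=-\mathcal P_{12}/(u-v)$, with
$\mathcal P_{12}$ the permutation. This is Yang's $r$-matrix for the form
$-\tr ab$ on $sl_2$. Let
\[
 \ell_i=\begin{pmatrix}u-c_i-X_ix_i&x_i\\-X_i&1\end{pmatrix},\qquad
 M_i=\begin{pmatrix}1&-S_i\\ s_i&u-\la-S_is_i\end{pmatrix}.
\]
With $a=u-c_i-X_ix_i$ we have
\[
 \ell_i=\begin{pmatrix}1&0\\-X_i/a&1\end{pmatrix}
 \begin{pmatrix}a&0\\0&(u-c_i)/a\end{pmatrix}
 \begin{pmatrix}1&x_i/a\\0&1\end{pmatrix}.
\]
So the image of $\ell_i$ in $PGL_2$ lies in $G_1\diag(u,1)G_1$, and the chain is
tidy. The same Gauss decomposition works for the Toda chain, with
$\diag(u,u^{-1})$.

The solution of \eqref{gauge} found in \cite{S2} has
\[
 S_{i-1}=y_i,\qquad s_i=X_i=\frac1{y_i}+\frac{c_i-\la}{y_{i+1}-x_i}.
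\]
At $u=\la$ the kernel of $M_i$ is spanned by $v_i=(S_i,1)^{\sf T}$, and
$\ell_i(\la)v_{i-1}=(1-X_iS_{i-1})v_i$. Theorem 2 gives
\[
 \sum_i(dY_i\wedge dy_i-dX_i\wedge dx_i)=-d\log w\wedge d\la,\qquad
 w=\prod_i\frac{(\la-c_i)\,y_i}{y_{i+1}-x_i}.
\]
This agrees with the generating function of \cite{S2}, whose $\la$-derivative is
$-\log w$ up to a function of $\la$. If $\la$ is replaced by a function on the
phase space, the map is canonical exactly when $\la$ and $w$ are functionally
dependent.

A small change of the model shows that tidiness cannot be omitted from the
Corollary. Exchange the rows of $\ell$ and substitute $(X,x)\to(-x,X)$. Both
operations preserve \eqref{LL}, so we obtain a leaf
\[
 L^{(x)}=U(X)\,J\,U(x),\qquad U(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
 J=\begin{pmatrix}0&1\\u-c&0\end{pmatrix}.
\]
Take $M^{(s)}=U(S)JU(s)$ from the same leaf and put $s=x$. Then
\[
 M^{(s)}L^{(x)}(M^{(s)})^{-1}=U(S)\,J\,U(x+X-S).
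\]
So $Y=S$, $y=x+X-S$ solves \eqref{BT} for an arbitrary function $S(X,x)$. For
$S=2X$ we get $dY\wedge dy=2\,dX\wedge dx$, and the map is not canonical.

For leaves that are not tidy some nondegeneracy condition is therefore needed.
The transformation $\mathcal R$ is superfluous even then.

\st{Proposition 2} {\it Let $L^{(x)}$ and $M^{(s)}$ satisfy \eqref{LL} on
symplectic manifolds $\X$ and $\mathcal S$. Let holomorphic functions
$y(x),s(x)$ satisfy $M^{(s)}L^{(x)}=L^{(y)}M^{(s)}$. Suppose that at some point
every solution $(\delta s,\delta x,\delta y)$ of the linearized equation with
$\delta x=0$ has $\delta y=0$. Then the differential of $y(x)$ at that point is
symplectic.}

\st{Proof} Consider $\mathcal S\times\X\times\X\times\mathcal S$, with points
$(s,x,y,t)$, and reverse the brackets on the last two factors. Put
$P=M^{(s)}L^{(x)}$ and $Q=L^{(y)}M^{(t)}$. Then
\[
 \{(P-Q)_1(u),(P-Q)_2(v)\}=[r_{12},P_1(u)P_2(v)-Q_1(u)Q_2(v)],
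\]
which vanishes at our point, with $t=s$. So the common kernel of the
differentials of all entries of $P(u)-Q(u)$ is a coisotropic subspace.

Intersect it with $\delta s=\delta t$ and project to $T_x\X\oplus T_y\X$. This
is a linear symplectic reduction, so the image $C$ is coisotropic and
$\dim C\ge\dim\X$. By hypothesis $C$ projects injectively to $T_x\X$. Hence $C$
is Lagrangian. It contains the graph of the differential of $y(x)$, and so
equals it. \eop

\section{Discussion}

For tidy Lax matrices, the Poisson brackets of $M$ enter the proof of canonicity
only through admissibility. For an admissible $M$, formula \eqref{main} then
decides whether the transformation is canonical. In the elliptic case there is
no hypothesis at infinity, so the formula applies to every meromorphic $M$,
locally near a generic point of the phase space. No spectral curve is used, and
$L(u)$ may have multiple eigenvalues for all $u$.

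Three questions are left open. Tidiness is sufficient for the Corollary and
cannot be dropped, but we have not shown that it is necessary for each
individual leaf. Theorem 3 is local, and we have no closed formula for the
generating function $\Phi$ in general. Finally, dynamical $r$-matrices are not
covered. Lemma 3 at a finite place and the computation at a moving place do not
involve $r$, so they may be of use for the phase spaces of \cite{HM}.

\begin{thebibliography}{99}
\bibitem{S1} E.~K.~Sklyanin, Canonicity of B\"acklund transformation: $r$-matrix
approach. I, arXiv:solv-int/9903016.
\bibitem{S2} E.~K.~Sklyanin, Canonicity of B\"acklund transformation: $r$-matrix
approach. II, Trudy Mat. Inst. Steklova {\bf 226} (1999) 134--139,
arXiv:solv-int/9903017.
\bibitem{S3} E.~K.~Sklyanin, B\"acklund transformations and Baxter's
$Q$-operator, arXiv:nlin/0009009.
\bibitem{KS1} V.~B.~Kuznetsov, E.~K.~Sklyanin, On B\"acklund transformations for
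many-body systems, J. Phys. A {\bf 31} (1998) 2241--2251.
\bibitem{KS2} V.~B.~Kuznetsov, E.~K.~Sklyanin, B\"acklund transformation for the
BC-type Toda lattice, arXiv:0707.1950.
\bibitem{RZ} O.~Ragnisco, F.~Zullo, B\"acklund transformations as exact
integrable time-discretizations for the trigonometric Gaudin model,
arXiv:1003.0389.
\bibitem{Z1} F.~Zullo, B\"acklund transformations for the elliptic Gaudin model
and a Clebsch system, arXiv:1101.4853.
\bibitem{Z2} F.~Zullo, B\"acklund transformations and Hamiltonian flows,
arXiv:1207.0387.
\bibitem{KV} V.~Kuznetsov, P.~Vanhaecke, B\"acklund transformations for
finite-dimensional integrable systems: a geometric approach, arXiv:nlin/0004003.
\bibitem{LOZ} A.~Levin, M.~Olshanetsky, A.~Zotov, Hitchin systems -- symplectic
Hecke correspondence and two-dimensional version, arXiv:nlin/0110045.
\bibitem{RV} N.~Reshetikhin, A.~Veselov, Poisson Lie groups and Hamiltonian
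theory of the Yang--Baxter maps, arXiv:math/0512328.
\bibitem{KP} T.~E.~Kouloukas, V.~G.~Papageorgiou, Poisson Yang--Baxter maps with
binomial Lax matrices, arXiv:1106.0214.
\bibitem{HM} J.~C.~Hurtubise, E.~Markman, Elliptic Sklyanin integrable systems
for arbitrary reductive groups, Adv. Theor. Math. Phys. {\bf 6} (2002) 873--978.
\bibitem{EP} C.~Elliott, V.~Pestun, Multiplicative Hitchin systems and
supersymmetric gauge theory, arXiv:1812.05516.
\bibitem{BD} A.~A.~Belavin, V.~G.~Drinfeld, Solutions of the classical
Yang--Baxter equation for simple Lie algebras, Funct. Anal. Appl. {\bf 16}
(1982) 159--180.
\bibitem{AM} A.~Yu.~Alekseev, A.~Z.~Malkin, Symplectic structures associated to
Lie--Poisson groups, Commun. Math. Phys. {\bf 162} (1994) 147--173.
\bibitem{PW} A.~M.~Polyakov, P.~B.~Wiegmann, Theory of nonabelian Goldstone
bosons in two dimensions, Phys. Lett. B {\bf 131} (1983) 121--126.
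\bibitem{Ma} H.~Matsumoto, Sur les sous-groupes arithm\'etiques des groupes
semi-simples d\'eploy\'es, Ann. Sci. \'Ecole Norm. Sup. {\bf 2} (1969) 1--62.
\bibitem{W} G.~Willis, The structure of totally disconnected, locally compact
groups, Math. Ann. {\bf 300} (1994) 341--363.
\bibitem{FP} R.~Frassek, V.~Pestun, A family of $GL_r$ multiplicative Higgs
bundles on rational base, arXiv:1808.00799.
\bibitem{FPT} R.~Frassek, V.~Pestun, A.~Tsymbaliuk, Lax matrices from
antidominantly shifted Yangians and quantum affine algebras: A-type,
Adv. Math. {\bf 401} (2022) 108283.
\bibitem{Bo} A.~Borodin, Isomonodromy transformations of linear systems of
difference equations, arXiv:math/0209144.
\bibitem{Kr} I.~Krichever, Analytic theory of difference equations with rational
and elliptic coefficients and the Riemann--Hilbert problem,
arXiv:math-ph/0407018.
\bibitem{Dz} A.~Dzhamay, On the Lagrangian structure of the discrete isospectral
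and isomonodromic transformations, arXiv:0711.0570.
\end{thebibliography}
\end{document}
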